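\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Cauchy--Schwarz proof of the four-point bound for equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lines through the origin of $\R^d$ are equiangular when all pairs meet at one common angle. Kao and Yu showed, by four-point semidefinite programming, that for odd $a\geq 3$ there are at most $(a^2-1)(a^2-2)/2$ such lines with angle $\arccos(1/a)$ in dimensions up to an explicit $D_4(a)\sim 3a^2$. We derive their theorem from one application of the Cauchy--Schwarz inequality to tensors of order three, followed by a quadratic inequality in one variable. The proof is self-contained and covers the larger range $d\leq a^2+\frac23(a-1)^3$. It also shows that in this range every set attaining the bound spans exactly $a^2-2$ dimensions.
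\end{abstract}

\section{Introduction}

A family of lines through the origin of $\R^d$ is {\bf equiangular} when the angle between two of its members does not depend on the pair. The study of large families goes back to Haantjes~\cite{haantjes}. We write $N_\alpha(d)$ for the largest size of a family in $\R^d$ with angle $\arccos\alpha$. The important case is $\alpha=1/a$ with $a$ an odd integer, since by Neumann's theorem~\cite{LS} no other angle allows more than $2d$ lines.

Yu~\cite{yu} used three-point semidefinite programming to show that $N_{1/a}(d)\leq (a^2-1)(a^2-2)/2$ for $d\leq D_3(a)=3a^2-16$. Glazyrin and Yu~\cite{GY} shortened the proof and described the case of equality. Kao and Yu then extended both results up to the largest root
\[
    D_4(a)=3a^2+\frac{12}{\sqrt5}a-\frac{948}{25}+O(a^{-1})
\]
of a quartic $g_a$, which is written out in Appendix~\ref{sec:D4}.

\begin{thm}[Kao and Yu~\cite{KY}]\label{thm:KY}
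For odd $a\geq3$ and $d\leq\lfloor D_4(a)\rfloor$, one has $N_{1/a}(d)\leq\frac12(a^2-1)(a^2-2)$. If $d<D_4(a)$, every family attaining the bound is contained in a subspace of dimension $a^2-2$.
\end{thm}

Their proof starts from Musin's multi-point semidefinite constraints, sums them over switching classes, and solves for a dual certificate with eight unknowns. The case of equality is then treated through strongly regular graphs. The inequality also follows from a much more general theorem, whose proof is the closest earlier work to ours.

\begin{thm}[Balla~\cite{balla}]\label{thm:balla}
For all $a>1$ and all $d$, one has $N_{1/a}(d)\leq\max\{\frac12(a^2-1)(a^2-2),\,2d\}$.
\end{thm}

Balla also describes the case of equality for $a\geq7$, in dimensions up to about $a^4/4$. He projects matrices onto the span of the rank-one projectors of the lines, and deduces a lower bound on each coordinate of a top eigenvector of the Gram matrix. After switching, this bounds the degrees of an associated graph, and the proof goes on with a bootstrapping argument based on inequalities of Alon--Boppana type. The same projection inequality is used in the recent papers~\cite{DLY,GL}.

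Our purpose is to give a proof of Theorem~\ref{thm:KY} that needs neither set of tools. We prove the following two statements.

\begin{thm}\label{thm:main}
For every odd integer $a\geq3$ and every $d\leq D(a):=a^2+\frac23(a-1)^3$,
\[
    N_{1/a}(d)\leq\frac12(a^2-1)(a^2-2).
\]
\end{thm}

\begin{thm}\label{thm:max}
For the same $a$ and $d$, every family attaining this bound spans a subspace of dimension $a^2-2$.
\end{thm}

Since $\lfloor D_4(a)\rfloor\leq D(a)$ for all odd $a\geq3$ (Lemma~\ref{lem:D4}), these contain Theorem~\ref{thm:KY}. Table~\ref{tb:dim} lists the first few values.

\begin{table}[h]
    \centering
    \begin{tabular}{c|ccccc}
        $a$ & 3 & 5 & 7 & 9 & 11 \\ \hline
        $D_3(a)$ & 11 & 59 & 131 & 227 & 347 \\
        $\lfloor D_4(a)\rfloor$ & 14 & 64 & 144 & 250 & 380 \\
        $\lfloor D(a)\rfloor$ & 14 & 67 & 193 & 422 & 787
    \end{tabular}
    \caption{Largest dimensions covered by \cite{yu}, by \cite{KY} and by Theorem~\ref{thm:main}}
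    \label{tb:dim}
\end{table}

Theorem~\ref{thm:main} is weaker than Theorem~\ref{thm:balla}, and our contribution is its proof. From Balla we take the idea of asking whether the largest eigenvalue of the Gram matrix exceeds $(a^2-1)/2$, together with the trace argument that applies when it does not. The difficulty lies in the other case. We settle it with a single Cauchy--Schwarz inequality, using the fact that unit vectors along the lines lie on a whole pencil of quadrics and not only on the sphere. The proofs of Theorems~\ref{thm:main} and~\ref{thm:max} use no result from the literature and no machine computation.

Section~\ref{sec:cubic} proves the Cauchy--Schwarz inequality in question, and Section~\ref{sec:reduction} turns it into a condition on one eigenvalue. The two theorems are deduced in Section~\ref{sec:bound}, and Section~\ref{sec:questions} raises two questions. Appendix~\ref{sec:D4} only locates the number $D_4(a)$ and does not involve lines.

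Throughout, $a\geq3$ is odd, and $X\subseteq\R^d$ is a finite set of unit vectors, one on each line, so that $c\cdot c'=\pm1/a$ for distinct $c,c'\in X$. We put
\[
    \tau=\frac{a^2-1}{2},\qquad n=a^2-2,\qquad R=R_X=\frac1\tau\sum_{c\in X}cc^{\T}.
\]
The bound to be proved is the integer $\tau n$. The {\bf normalized frame operator} $R$ is positive semidefinite with kernel $X^\perp$, so its image is the span of $X$. Vectors, matrices and tensors carry the entrywise inner product $\langle\cdot,\cdot\rangle$ and its norm $\|\cdot\|$.

\section{Cubic constraint}\label{sec:cubic}

Every centered quadric through $X$ restricts the eigenvalues of $R$.

\begin{lemma}[Cubic constraint]\label{lem:cubic}
Let $u$ be a unit vector with $Ru=\rho u$ and $\rho>0$. If $K$ is a symmetric matrix with $c^{\T}Kc=1$ for all $c\in X$, then
\[
    \frac{3a^2\rho}{\rho+2}\leq\|K\|^2+2\|Ku\|^2 .
\]
\end{lemma}

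\begin{proof}
Define two tensors of order three by
\[
    \Phi_{ijk}=\frac1\tau\sum_{c\in X}(u\cdot c)\,c_ic_jc_k,
    \qquad
    \Psi_{ijk}=u_iK_{jk}+u_jK_{ik}+u_kK_{ij}.
\]
Expanding, we find
\[
    \langle\Phi,\Psi\rangle=\frac3\tau\sum_{c\in X}(u\cdot c)^2\,c^{\T}Kc=3\rho,
    \qquad
    \|\Psi\|^2=3\|K\|^2+6\|Ku\|^2 .
\]
Equiangularity gives $a^2(c\cdot c')^3=c\cdot c'+2\tau\delta_{cc'}$ for all $c,c'\in X$. Hence
\[
    a^2\|\Phi\|^2=\frac1{\tau^2}\sum_{c,c'\in X}(u\cdot c)(u\cdot c')\big(c\cdot c'+2\tau\delta_{cc'}\big)
    =\|Ru\|^2+2u^{\T}Ru=\rho(\rho+2).
\]
The claim is now the inequality $\langle\Phi,\Psi\rangle^2\leq\|\Phi\|^2\|\Psi\|^2$.
\end{proof}

\begin{rmk}
For $K=I$ the right side is $d+2$, and the lemma expresses the classical positivity of the Gegenbauer polynomial of degree three~\cite{DGS}. Proving such inequalities with tensor powers is also a standard device, familiar from the Welch bounds~\cite{welch}. What we add is the freedom to choose $K$.
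\end{rmk}

\section{Reduction to one eigenvalue}\label{sec:reduction}

When $X$ has exactly $\tau n$ elements, $R$ itself is an admissible choice of $K$. We use the best matrix on the line through $R$ and $I$.

\begin{lemma}\label{lem:reduction}
Suppose $|X|=\tau n$, and put $m=d-n$. Then $m\geq0$, and either $R$ is an orthogonal projection of rank $n$, or there is a real number $z$ with $0<z<a-1$ and
\begin{equation}\label{eq:key}
    2(a^2+1)z^2+6z\leq m\,(z^2+5z+6-a^2).
\end{equation}
\end{lemma}

\begin{proof}
For every $c\in X$,
\[
    c^{\T}Rc=\frac1\tau\Big(1+\frac{\tau n-1}{a^2}\Big)=\frac{2\tau+\tau n}{\tau a^2}=1 .
\]
Thus $\tr R^2=\tau^{-1}\sum_c c^{\T}Rc=n=\tr R$, and consequently
\[
    \|R\|^2=n,\qquad \langle R,I-R\rangle=0,\qquad \|I-R\|^2=m .
\]
In particular $m\geq0$. If all eigenvalues of $R$ lie in $[0,1]$, then $\tr(R-R^2)=0$ forces each of them to be $0$ or $1$, and $R$ is an orthogonal projection of rank $n$.

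Otherwise $R$ has an eigenvalue $\rho=1+z$ with $z>0$. Here $z<a-1$, because $\rho^2\leq\tr R^2<a^2$. For any real $t$, Lemma~\ref{lem:cubic} applies to $K=R+t(I-R)$ and gives
\[
    \frac{3a^2\rho}{\rho+2}\leq n+mt^2+2(\rho-tz)^2 .
\]
At $t=2\rho z/(m+2z^2)$ the right side equals $n+2m\rho^2/(m+2z^2)$. Subtracting $a^2=n+2$ from both sides and dividing by $2z$, we obtain
\[
    \frac{a^2}{z+3}\leq\frac{m(z+2)-2z}{m+2z^2}.
\]
Clearing the denominators gives~\eqref{eq:key}.
\end{proof}

\section{The bound for equiangular lines}\label{sec:bound}

Both theorems follow once the second alternative of Lemma~\ref{lem:reduction} is excluded.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:projection}
If $|X|=\tau n$ and $d\leq D(a)$, then $R$ is the orthogonal projection onto the span of $X$, and this span has dimension $n$.
\end{lemma}

\begin{proof}
We have $0\leq m\leq\frac23(a-1)^3+2$. Suppose that~\eqref{eq:key} holds for some $0<z<a-1$. Its left side is positive, so both factors on its right side are positive.

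If $a=3$, then the integer $m$ is at most $7$, so $20z^2+6z\leq7(z^2+5z-3)$. This says $13z^2-29z+21\leq0$, which is impossible since $29^2<4\cdot13\cdot21$.

If $a\geq5$, dividing~\eqref{eq:key} by $z^2$ gives $2(a^2+1)<m\,h(1/z)$, where $h(w)=1+5w-(a^2-6)w^2$. The function $h$ decreases for $w\geq1/(a-1)$, because $2(a^2-6)\geq5(a-1)$. Hence $h(1/z)\leq h\big(\frac1{a-1}\big)=\frac{3a+2}{(a-1)^2}$, and
\[
    m>\frac{2(a^2+1)(a-1)^2}{3a+2}>\frac29(3a-2)(a-1)^2=\frac23(a-1)^3+\frac29(a-1)^2 .
\]
The last term exceeds $2$, which contradicts the upper bound on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the bound fails, we may take $|X|=\tau n+1$. Pick distinct $b,b',c\in X$. By Lemma~\ref{lem:projection}, both $R_{X\setminus\{b'\}}$ and $R_{X\setminus\{b\}}$ fix $c$. Their difference is $\tau^{-1}(bb^{\T}-b'b'^{\T})$, so $(b\cdot c)\,b=(b'\cdot c)\,b'$. This means $b=\pm b'$, a contradiction.
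\end{proof}

\begin{rmk}
Balla's argument can itself be cut short if only a range of order $a^3$ is wanted; compare his bound for complex lines in~\cite{balla}. Let $N=|X|$ and $\theta=1+(N-1)/a^2$, and let $\lambda$ be the largest eigenvalue of the Gram matrix. Summing his coordinate bounds, and applying Cauchy--Schwarz to the remaining eigenvalues, gives
\[
    \lambda(\lambda^2/\theta-\tau)\geq N(\lambda-\tau),\qquad (N-\lambda)^2\leq(d-1)(N\theta-\lambda^2).
\]
This route still needs the projection inequality, and the two conditions do not yield all of Theorem~\ref{thm:KY}: both hold for $a=3$, $N=29$, $d=13$ and $\lambda=9.2$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:max}}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
A family attaining the bound has $\tau n$ lines, so its span has dimension $n=a^2-2$ by Lemma~\ref{lem:projection}.
\end{proof}

We also recover the uniqueness statement of~\cite{KY}, with $67$ in place of $64$.

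\begin{cor}
Up to orthogonal transformations there is exactly one family of
\begin{enumerate}
    \item[(a)] $28$ equiangular lines with $\alpha=1/3$ in $\R^d$, for $7\leq d\leq14$;
    \item[(b)] $276$ equiangular lines with $\alpha=1/5$ in $\R^d$, for $23\leq d\leq67$.
\end{enumerate}
\end{cor}

\begin{proof}
The Gram matrix $G$ of $X$ has the same nonzero eigenvalues as $\tau R$. By Lemma~\ref{lem:projection}, the Seidel matrix $a(G-I)$ therefore has only the eigenvalues $-3,9$ in case (a) and $-5,55$ in case (b). Seidel matrices of orders $28$ and $276$ with these eigenvalues exist and are unique up to switching and permutation. This is the uniqueness of the corresponding regular two-graphs~\cite{seidel,GS}. Finally, $G$ determines $X$ up to an orthogonal transformation.
\end{proof}

\begin{rmk}
For $a=3$ the range of Theorem~\ref{thm:max} cannot be extended. If $e_0,\dots,e_{14}$ are orthonormal, the $28$ vectors $(e_0\pm\sqrt2\,e_k)/\sqrt3$ with $1\leq k\leq14$ have inner products $\pm1/3$ and span $\R^{15}$. They have $m=8$ and $z=4/3$, and both sides of~\eqref{eq:key} equal $392/9$.
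\end{rmk}

\section{Further questions}\label{sec:questions}

Inequality~\eqref{eq:key} has solutions $z$ close to $a-1$ once $m$ reaches $(\frac23+o(1))a^3$. Theorem~\ref{thm:balla}, on the other hand, keeps the bound $\tau n$ up to $d=\tau n/2$.

\begin{question}
Is there an equally short argument that covers a range of dimensions of order $a^4$?
\end{question}

The proof of Lemma~\ref{lem:cubic} depends on the fact that $s^3$ is a linear function of $s$ on the set $\{\pm1/a\}$. On any set of two inner products it is an affine function.

\begin{question}
Does the analogous constraint give new bounds for spherical two-distance sets?
\end{question}

\appendix
\section{The number $D_4(a)$}\label{sec:D4}

With $q=a^2$, the quartic of~\cite[Theorem 4.1]{KY} is $g_a(x)=-p_4x^4+p_3x^3-p_2x^2+p_1x-p_0$, where
\begin{align*}
    p_4&=7q^7+122q^6+342q^5-2776q^4-7049q^3+17238q^2+22932q+6048,\\
    p_3&=12(4q^8+21q^7-227q^6-46q^5+3338q^4-7643q^3+2693q^2+7140q+864),\\
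    p_2&=9q(11q^8-94q^7-25q^6+3068q^5-13951q^4+25882q^3-15987q^2-9608q+14800),\\
    p_1&=54q(q-4)^2(q-1)^2(q+1)(q^4-11q^3+51q^2-109q+100),\\
    p_0&=81q(q-4)^4(q-1)^4 .
\end{align*}
Its largest real root is $D_4(a)$. We compare this root with $D(a)$, and for completeness rederive the expansion given in~\cite{KY}.

\begin{lemma}\label{lem:D4}
For all odd $a\geq3$ we have $\lfloor D_4(a)\rfloor\leq D(a)$. Moreover, as $a\to\infty$,
\[
    D_4(a)=3a^2+\frac{12}{\sqrt5}a-\frac{948}{25}+O(a^{-1}).
\]
\end{lemma}

\begin{proof}
Substitution gives
\begin{align*}
    -g_3(x)&=13824000\,(7x^4-144x^3+690x^2-1008x+135),\\
    -g_5(x)&=36864\,(2025457x^4-222605012x^3+6857533750x^2\\
    &\hspace{12em}-59981512500x+3544416225).
\end{align*}
For $x\geq15$ we have $7x^2-144x+690\geq105>1008/x$, so $g_3(x)<0$. For $x\geq68$ we have $x^2-110x+3300\geq444>30000/x$, so
\[
    -g_5(x)>p_4\,(x^4-110x^3+3300x^2-30000x)>0 .
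\]
Hence $\lfloor D_4(3)\rfloor\leq14\leq D(3)$ and $\lfloor D_4(5)\rfloor\leq67\leq D(5)$.

For $a\geq7$ we have $q\geq49$, and the formulas above show that $p_0>0$ and
\[
    p_4\geq7q^7+122q^6,\quad p_3\leq48q^8+252q^7,\quad p_2\geq99q^9-855q^8,\quad p_1\leq54q^{10}.
\]
So for $y>0$,
\[
    -\frac{g_a(qy)}{q^{10}y}>q(y-3)^2(7y-6)+y(122y^2-252y-855).
\]
Both terms on the right are positive for $y\geq3.9$, whence $D_4(a)<3.9a^2$. The ratio $D(a)/a^2=1+\frac23(a-1)(1-1/a)^2$ increases with $a$ and equals $193/49>3.9$ at $a=7$. This proves the first assertion.

For the second, put $y=3+s/a$ and $r(y)=122y^3-252y^2-846y+1080$. Keeping two leading terms of each $p_i$ gives, uniformly for $3\leq y\leq3.9$,
\[
    -\frac{g_a(qy)}{q^{10}y}=s^2\Big(15+\frac{7s}{a}\Big)+r(y)+O(a^{-2}).
\]
We have $r(3)=-432$ and $r'(3)=936$. For large $a$ the expression is thus negative at $y=3$, so the largest root lies in this interval. As $r$ is bounded there, the root has $0\leq s=O(1)$, and it satisfies $15s^2-432+(7s^3+936s)/a=O(a^{-2})$. Solving gives $s=\frac{12}{\sqrt5}-\frac{948}{25a}+O(a^{-2})$, and $D_4(a)=3a^2+sa$.
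\end{proof}

\end{document}
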